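\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip .75cm
\begin{titlepage}
\title{\bf Statistical mechanics of quasiparticle models - existence of a temperature independent Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}

Several inequivalent quasiparticle models of quark gluon plasma are regarded as consistent with statistical mechanics. We determine which of them describe the equilibrium states of one Hamiltonian that depends on neither temperature nor chemical potential. For general dispersion relations, it is necessary that the entropy and charge densities have their ideal gas form and that the pressure is convex. With strict convexity this is also sufficient, and we construct the Hamiltonian. Consistency then extends from the mean energy to all energy cumulants. For gluon plasma we show that a Hamiltonian of relativistic Hartree form exists if and only if the speed of sound obeys an explicit bound, and we give its potential in closed form. The SU(3) lattice equation of state, including the first order transition, is reproduced in this way. The pressure based and energy based models, the second of which was earlier preferred, need more entropy than their quasiparticles can carry in order to fit the same data. No choice of thermal mass avoids this.
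\end{abstract}
\vspace{1cm}

\noindent
{\bf PACS Nos :} 12.38.Mh, 05.30.Ch, 05.30.Jp, 12.38.Gc, 05.70.Ce \\
{\bf Keywords :} Equation of state, gluon plasma, quasiparticle model, Gibbs state.
\end{titlepage}

\section{Introduction :}

Quasiparticle models replace the interacting quark gluon plasma by an ideal gas whose masses depend on the temperature $T$ \cite{gs,pe1}. The ideal gas formulas for pressure, entropy and energy then contradict thermodynamics (TD), and only one of the three can be kept. Keeping the pressure \cite{gs,cms}, the entropy \cite{gy} or the energy \cite{ba1} gives the models called QPM-I, QPM-II and QPM-III by Bannur \cite{ba2}. He tested consistency with statistical mechanics (SM) through the mean energy, a test passed by QPM-II and QPM-III. He then used the thermal mass of Ref. \cite{cms},
\begin{equation}
m(T)=\frac{a}{(t-1)^c}+b\,t\,,\qquad t=T/T_c\,, \label{eq:m}
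\end{equation}
with $c=0.41$ and $b/T_c=\sqrt{2\pi\alpha_s(T)}$, and found that QPM-III alone fits the results of lattice gauge theory (LGT).

The choice of model has remained open. Gardim and Steffens \cite{ga1,ga2} found a continuous family of TD consistent models containing all three. Bir\'o, Shanenko and Toneev \cite{bi} expressed the condition of Gorenstein and Yang \cite{gy} as $\langle\partial H_{\rm eff}/\partial T\rangle=0$, together with its analogue for the densities. This condition has been developed for finite chemical potential $\mu$ \cite{pe2} and for momentum dependent masses \cite{ma}. Recent work uses a thermal mass to obtain the specific heat \cite{sh}, and proposes a model that keeps the ideal entropy but corrects the baryon density \cite{ka}. All these formulations use a different Hamiltonian at each temperature, and their consistency conditions concern mean values.

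A physical system has one Hamiltonian. Here we ask when a quasiparticle model describes its Gibbs states. We show that a model must be of type QPM-II, with convex pressure, and that every such model with strictly convex pressure does come from one Hamiltonian. The equations of QPM-II are those of Refs. \cite{gy,bi,pe2}. What is new, to our knowledge, is the existence of the Hamiltonian, the exact condition for it to have Hartree form, and the exclusion of the other models for all Hamiltonians and all mass functions.

Section 2 defines the problem and derives necessary conditions. Sections 3, 4 and 5 treat QPM-I, QPM-II and QPM-III. Section 6 contains the comparison with LGT and the conclusions.

\section{Statistical mechanics consistency:}

Consider finitely many Bose and Fermi species in a periodic cube of large volume $V$, measured in a fixed unit. The label $p$ stands for momentum and species, $\hat n_p$ is the occupation number, and $N=\sum_p q_p\hat n_p$ is a conserved charge. The point $x=(T,\mu)$ ranges over a compact rectangle $X$ with $T>0$. For gluon plasma, $X$ is an interval of temperatures and $\mu$ and $N$ are omitted.

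A quasiparticle model consists of single particle energies $\omega_x(p)$ and a pressure $P(x)$. The entropy density $s$, charge density $n$ and energy density $\varepsilon$ follow from $P$ by TD. Put
\[
u_x(p)=\frac{\omega_x(p)-\mu q_p}{T}\,,\qquad \|v\|=\sup_p\frac{|v(p)|}{1+|p|}\,.
\]
We assume that $u_x$ is continuous in momentum, depends continuously on $x$ in this norm, and obeys
\begin{equation}
\kappa|p|-C\le u(p)\le C(1+|p|)\,,\qquad u(p)\ge\kappa\ \ \mbox{for bosons}. \label{eq:adm}
\end{equation}
Throughout, $\kappa$ and $C$ denote positive constants independent of $x$ and $V$. Quarks and gluons with continuous positive masses $m(T,\mu)$ satisfy these assumptions.

The ideal gas state with exponent $u$ is
\[
\sigma_u=e^{-K_u}\,,\qquad K_u=\sum_p u(p)\,\hat n_p+\ln Z_u\,,
\]
where $Z_u$ normalizes it. We write $\sigma_x$ and $K_x$ when $u=u_x$. Its infinite volume densities are denoted by $P_{id}$, $\varepsilon_{id}$, $s_{id}$ and $n_{id}$. The finite volume densities are Riemann sums, equicontinuous in $x$, and so converge uniformly on $X$. We use the entropy $S(\rho)=-{\rm Tr}\,\rho\ln\rho$ and the relative entropy $S(\rho|\sigma_u)=\langle K_u\rangle_\rho-S(\rho)\ge0$.

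We call the model {\it realizable} if there are Hamiltonians $H_V$ on the quasiparticle Fock space, commuting with $N$ and independent of $x$, whose Gibbs states $\rho_x=e^{-(H_V-\mu N)/T}/Z_V(x)$ satisfy
\begin{equation}
\frac{T}{V}\ln Z_V(x)\to P(x)\,,\qquad \frac1V\,S(\rho_x|\sigma_x)\to0 \label{eq:def}
\end{equation}
for each $x\in X$ as $V\to\infty$. The second condition says that the true state agrees with the quasiparticle gas to leading order in $V$. No form of interaction is assumed.

In particular, the two states have the same one-body densities. Let $u$ obey Eq. (\ref{eq:adm}), and let $A=\sum_p v(p)\hat n_p+{\rm const}$, with $\|v\|$ bounded. For $|\lambda|$ below some $\lambda_0$, the exponent $u-\lambda v$ still obeys bounds of the form (\ref{eq:adm}). The second derivative of $\ln\langle e^{\lambda A}\rangle_{\sigma_u}$ is then $\sum_p v^2f_p(1\pm f_p)\le CV$, where $f_p$ is the mean occupation for that exponent. With $h=S(\rho|\sigma_u)/V$, the Gibbs variational inequality gives
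\[
\lambda\left(\langle A\rangle_\rho-\langle A\rangle_{\sigma_u}\right)\le V(h+C\lambda^2)\,.
\]
Choosing $\lambda=\pm\min(\sqrt h,\lambda_0)$, we obtain, for any state $\rho$,
\begin{equation}
|\langle A\rangle_\rho-\langle A\rangle_{\sigma_u}|\le CV\,(h+\sqrt h)\,. \label{eq:one}
\end{equation}

\noindent
{\bf Result 1.} {\it In a realizable model, $P$ is convex and}
\begin{equation}
\frac{\partial P}{\partial T}=s_{id}\,,\qquad \frac{\partial P}{\partial\mu}=n_{id}\,. \label{eq:gy}
\end{equation}

To prove this, put $g(x)=(s_{id},n_{id})$. Eq. (\ref{eq:one}), applied to $K_x$ and $N$, and Eq. (\ref{eq:def}) give $(S(\rho_x),\langle N\rangle_{\rho_x})/V\to g(x)$. Using $\rho_x$ as a trial state at another point $x'$, we have
\[
T'\ln Z_V(x')\ge T\ln Z_V(x)+(T'-T)\,S(\rho_x)+(\mu'-\mu)\langle N\rangle_{\rho_x}\,.
\]
Take the limit, and also exchange $x$ and $x'$. This yields
\[
g(x)\cdot(x'-x)\le P(x')-P(x)\le g(x')\cdot(x'-x)\,.
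\]
The first inequality makes $P$ convex. Since $g$ is continuous, the two together give $\nabla P=g$, which proves Result 1.

Part of this conclusion holds under a much weaker demand. At $\mu=0$, keep the first condition of Eq. (\ref{eq:def}), and replace the second by the mean energy condition of Ref. \cite{ba2},
\begin{equation}
\frac1V\Big\langle\sum_p\omega_T(p)\,\hat n_p\Big\rangle_{\rho_T}\to\varepsilon_{id}\,. \label{eq:weak}
\end{equation}
Then $\langle K_T\rangle_{\rho_T}/V\to(\varepsilon_{id}+P_{id})/T=s_{id}$. The functions $(T/V)\ln Z_V$ are convex in $T$. Their derivatives $S(\rho_T)/V$ therefore tend to $dP/dT$ at each interior point where it exists. From $S(\rho_T)\le\langle K_T\rangle_{\rho_T}$ we get the {\it entropy bound}
\begin{equation}
s(T)\le s_{id}(T)\,. \label{eq:bound}
\end{equation}
A model violating it has more entropy than any state with the same mean quasiparticle energy.

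For gluon plasma there are 16 states, with $\omega=\sqrt{p^2+y}$ and $y=m^2$. With $z=m/T$ and $d_f=8/\pi^2$,
\begin{align}
P_{id}&=T^4\bar P(z)\,, & \bar P&=d_f\sum_{l\ge1}z^2\,{\rm K}_2(lz)/l^2\,,\nonumber\\
s_{id}&=T^3\bar s(z)\,, & \bar s&=d_f\sum_{l\ge1}z^3\,{\rm K}_3(lz)/l\,,\label{eq:id}\\
\phi_{id}&=T^2\bar\phi(z)\,, & \bar\phi&=\frac{d_f}{2}\sum_{l\ge1}z\,{\rm K}_1(lz)/l\,,\nonumber
\end{align}
and $\varepsilon_{id}=T^4\bar\varepsilon$ with $\bar\varepsilon=\bar s-\bar P$. Here ${\rm K}_\nu$ are modified Bessel functions, and
\[
\phi_{id}(T,y)=-\frac{\partial P_{id}}{\partial y}=16\int\frac{d^3p}{(2\pi)^3}\,\frac{1}{2\omega\,(e^{\omega/T}-1)}
\]
is the scalar density. The four barred functions decrease strictly to zero as $z$ grows, and $\bar s(0)=32\pi^2/45$. At fixed $y$, $\phi_{id}$ increases strictly with $T$.

\section{Quasiparticle Model - I (QPM-I):}

This model takes $P(T)=P_{id}(T,y(T))$. Its entropy density is
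\begin{equation}
s=s_{id}-\phi_{id}\,\frac{dy}{dT}\,.
\end{equation}
By Result 1 it is realizable only if the mass is constant. Moreover, it violates the entropy bound wherever the mass decreases.

For Eq. (\ref{eq:m}) with constant $b$, the mass decreases when $(t-1)^{1+c}<ac/b$. With the values $a/T_c=1.6$, $b/T_c=0.53$ and $c=0.45$ fitted in Ref. \cite{ba2}, the violation extends from $T_c$ to about $2.2\,T_c$.

\section{Quasiparticle Model - II (QPM-II):}

Here $P=P_{id}-B$ and $\varepsilon=\varepsilon_{id}+B$, where $B$ is chosen so that Eq. (\ref{eq:gy}) holds. For gluons this means $dB/dT=-\phi_{id}\,dy/dT$ \cite{gy}. Result 1 leaves this model as the only candidate.

Its usual Hamiltonian $\sum_p\omega_T(p)\hat n_p+VB(T)$ gives the correct mean energy but the wrong fluctuations. The energy variance per volume is $T^2(\partial\varepsilon_{id}/\partial T)_y$, whereas SM requires
\begin{equation}
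T^2\frac{d\varepsilon}{dT}=T^2\Big(\frac{\partial\varepsilon_{id}}{\partial T}\Big)_y-T^3\Big(\frac{\partial\phi_{id}}{\partial T}\Big)_y\frac{dy}{dT}\,. \label{eq:var}
\end{equation}
We now construct Hamiltonians without this defect.

\subsection*{An estimate for mixtures}

Let $\rho$ be diagonal in the occupation numbers, with $\sum_p(1+|p|)\langle\hat n_p\rangle_\rho$ finite. Let $J$ be a function of the occupation numbers taking at most $V$ values. Denote by $w_j$ the probability of $J=j$, and by $\rho_j$ the state conditioned on that value. To each $j$ assign an exponent $u_j$ obeying Eq. (\ref{eq:adm}), with ideal state $\sigma_j=e^{-K_j}$.

Since ${\rm Tr}\,e^{-K_J}\le\sum_j{\rm Tr}\,\sigma_j\le V$, we always have
\begin{equation}
\langle K_J\rangle_\rho-S(\rho)\ge-\ln V\,. \label{eq:kraft}
\end{equation}
Suppose that the left side is $o(V)$. Then
\[
\sum_jw_j\,S(\rho_j|\sigma_j)=\langle K_J\rangle_\rho-S(\rho)-\sum_jw_j\ln w_j=o(V)\,.
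\]
Eq. (\ref{eq:one}) and concavity of the square root give
\begin{equation}
\sum_jw_j\,\big|\langle A_j\rangle_{\rho_j}-\langle A_j\rangle_{\sigma_j}\big|=o(V) \label{eq:mix}
\end{equation}
for all one-body operators $A_j$ whose coefficients have uniformly bounded norm.

Take in particular $A_j=K_u-K_j$, with $u$ obeying Eq. (\ref{eq:adm}). The mean of $\sum_p(1+|p|)\hat n_p$ is at most $CV$ for every exponent between $u$ and $u_j$. Hence $|\langle A_j\rangle_{\sigma_j}|\le CV\|u-u_j\|$. Also,
\[
S(\rho|\sigma_u)=\sum_jw_j\langle A_j\rangle_{\rho_j}+\langle K_J\rangle_\rho-S(\rho)\,.
\]
Under the same supposition, therefore,
\begin{equation}
\sum_jw_j\|u_j-u\|\to0\quad\mbox{implies}\quad S(\rho|\sigma_u)=o(V)\,. \label{eq:mix2}
\end{equation}

\subsection*{General dispersion relations}

\noindent
{\bf Result 2.} {\it Every model with strictly convex pressure that obeys Eq. (\ref{eq:gy}) is realizable.}

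Choose a grid of at most $V$ points $x_j$ in $X$, with spacing tending to zero, and put $K_j=K_{x_j}$. For each set of occupation numbers let $J$ be an index minimizing $K_j$. Define
\begin{equation}
H_V=V\,e\Big(\frac{K_J}{V},\frac NV\Big)\,,\qquad e(s,n)=\max_{x'\in X}\,[\,T's+\mu'n-P(x')\,]\,. \label{eq:H1}
\end{equation}
This operator is diagonal in the occupation numbers and is the same for all $x$. The quantity $K_J=\min_jK_j$ serves as an entropy operator. It is the shortest description length of information theory \cite{ri}. (For the different problem of prescribing only the pressure, in symbolic dynamics, see Ref. \cite{kq}.)

The function $e$ is convex, Lipschitz, and increasing in $s$. By convexity of $P$ and Eq. (\ref{eq:gy}),
\begin{equation}
e(g(x))=x\cdot g(x)-P(x)\,. \label{eq:leg}
\end{equation}
Fix $x$ and put $D(s,n)=e(s,n)-Ts-\mu n+P(x)$, which is nonnegative. Then
\begin{equation}
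H_V-\mu N=TK_J-VP(x)+V\,D(K_J/V,N/V)\,. \label{eq:split}
\end{equation}
Dropping $D$ gives $Z_V\le V e^{VP(x)/T}$.

For the opposite bound use the trial state $\sigma_j$, with $x_j\to x$. In this state $(K_j,N)/V$ has mean tending to $g(x)$ and variance $O(1/V)$. Since $K_J\le K_j$, it follows that $\langle H_V\rangle_{\sigma_j}/V\le e(g(x))+o(1)$. The variational inequality and Eq. (\ref{eq:leg}) give $(T/V)\ln Z_V\ge P(x)-o(1)$. This proves the first limit in Eq. (\ref{eq:def}).

Now let $\rho=\rho_x$. Averaging $-\ln\rho$ with the help of Eq. (\ref{eq:split}) gives
\[
\big[\langle K_J\rangle_\rho-S(\rho)\big]+\frac VT\langle D\rangle_\rho=\frac{VP(x)}{T}-\ln Z_V=o(V)\,.
\]
By Eq. (\ref{eq:kraft}) and $D\ge0$, each term on the left is $o(V)$. Apply Jensen's inequality to $D$ in each state $\rho_j$, and then Eq. (\ref{eq:mix}) to $K_j$ and $N$. We find $\sum_jw_jD(g(x_j))\to0$. But
\[
D(g(x'))=P(x)-P(x')-(x-x')\cdot\nabla P(x')
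\]
is continuous, and strict convexity makes it positive for $x'\ne x$. The weights $w_j$ therefore concentrate at $x$, and $\sum_jw_j\|u_j-u_x\|\to0$. Eq. (\ref{eq:mix2}) gives the second limit in Eq. (\ref{eq:def}), and Result 2 is proved.

The fluctuations are now consistent as well. Take $\mu=0$ and $\beta=1/T$. Because $H_V$ does not depend on $\beta$, its $r$-th cumulant is exactly $(-\partial_\beta)^r\ln Z_V$. The convex functions $V^{-1}\ln Z_V$ converge locally uniformly in the interior of $X$. Hence, for every $r$,
\begin{equation}
\frac1V\langle H_V^r\rangle_{\rm conn}\to(-\partial_\beta)^r(\beta P) \label{eq:cum}
\end{equation}
as distributions, that is, after smooth averaging over any fixed temperature window, however narrow. The case $r=1$ is the usual consistency condition, and $r=2$ gives the full expression (\ref{eq:var}).

\subsection*{Hartree form for gluon plasma}

For gluons one would like a Hamiltonian in which the mass is generated by the quasiparticles themselves. We also allow first order transitions. Let an equation of state $P(T)=P(T_1)+\int_{T_1}^Ts(\tau)\,d\tau$ be given on $X=[T_1,T_2]$. Assume that $s$ is continuous apart from finitely many interior jumps, and that $s/T^3$ stays in a compact subset of $(0,32\pi^2/45)$. The equations
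\begin{equation}
s_{id}(T,y(T))=s(T)\,,\qquad \phi(T)=\phi_{id}(T,y(T)) \label{eq:inv}
\end{equation}
then determine the mass and scalar density of QPM-II uniquely.

Let $Y\subset(0,\infty)$ be a compact interval containing the closure of the range of $y(T)$ in its interior. Let $\Phi$ be the smallest closed interval containing all $\phi(T)$. For a continuous potential $U$ on $\Phi$ define
\begin{equation}
H_V[U]=\min_{\psi\in\Phi}\,\max_{y\in Y}\Big\{\sum_p\sqrt{p^2+y}\;\hat n_p-Vy\psi+VU(\psi)\Big\}\,. \label{eq:H2}
\end{equation}
Its stationarity conditions are the Hartree equations $\psi=V^{-1}\sum_p\hat n_p/2\omega_p$ and $m^2=U'(\psi)$. Masses determined by a scalar density are familiar from Refs. \cite{jy,bi}, and the minimax form from the approximating Hamiltonian method \cite{bo}. Our question is the inverse one of finding $U$ from the equation of state.

\noindent
{\bf Result 3.} {\it There is a continuous $U$ for which $H_V[U]$ satisfies Eq. (\ref{eq:def}) at all continuity points of $s$ if and only if $\phi(T)$ is nondecreasing. In that case one may take}
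\begin{equation}
U(\psi)=\max_{\tau\in X}\,\min_{y\in Y}\,[\,P_{id}(\tau,y)+y\psi-P(\tau)\,]\,. \label{eq:U}
\end{equation}
{\it Every such potential obeys $U(\phi(T))=B(T)+m^2(T)\phi(T)$, so it is unique on the equilibrium values of $\phi$.}

For the proof, put
\[
R(T,\psi)=\min_{y\in Y}\,[\,P_{id}(T,y)+y\psi\,]\,.
\]
The bracket is strictly convex in $y$. Its minimizer $y_*(T,\psi)$ is unique and continuous, nondecreasing in $T$ and nonincreasing in $\psi$. When it is interior to $Y$ it solves $\phi_{id}(T,y_*)=\psi$. We have
\begin{equation}
\partial_\psi R=y_*\,,\qquad \partial_TR=s_{id}(T,y_*)\,,\qquad y_*(T,\phi(T))=y(T)\,. \label{eq:R}
\end{equation}

{\it (i) The pressure.} We first show that, for any continuous $U$, the limiting pressure is
\begin{equation}
P_U(T)=\max_{\psi\in\Phi}\,[\,R(T,\psi)-U(\psi)\,]\,. \label{eq:PU}
\end{equation}
Take a grid of at most $V$ points $\psi_j$ in $\Phi$, with spacing tending to zero. Put $y_j=y_*(T,\psi_j)$ and $u_j=\sqrt{p^2+y_j}/T$. For each set of occupation numbers, let $\psi_J$ be a grid point nearest to a minimizer in Eq. (\ref{eq:H2}). Inserting $y=y_J$ in the maximum gives
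\begin{equation}
H_V[U]\ge TK_J-V\,[\,R(T,\psi_J)-U(\psi_J)\,]-o(V)\,. \label{eq:low}
\end{equation}
The error is uniform in the occupation numbers, since $U$ is uniformly continuous. With ${\rm Tr}\,e^{-K_J}\le V$, this bounds the pressure from above by the right side of Eq. (\ref{eq:PU}).

For the lower bound fix $\psi$ and write $y_*=y_*(T,\psi)$, $\omega_*=\sqrt{p^2+y_*}$ and $A=\sum_p\hat n_p/2\omega_*$. For all $y\in Y$,
\[
\sqrt{p^2+y}\le\omega_*+\frac{y-y_*}{2\omega_*}\,,\qquad (y-y_*)\,[\,\psi-\phi_{id}(T,y_*)\,]\ge0\,.
\]
The second inequality is the minimum condition for $y_*$. Thus, with $|Y|$ the length of $Y$,
\[
H_V[U]\le\sum_p\omega_*\hat n_p-Vy_*\psi+VU(\psi)+|Y|\,\big|A-V\phi_{id}(T,y_*)\big|\,.
\]
In the ideal state with squared mass $y_*$, the last term has mean $o(V)$. Using that trial state, $(T/V)\ln Z_V\ge R(T,\psi)-U(\psi)-o(1)$. This proves Eq. (\ref{eq:PU}).

{\it (ii) The state.} Put $\Delta(\psi)=P_U(T)-R(T,\psi)+U(\psi)\ge0$. In the Gibbs state $\rho$, Eqs. (\ref{eq:PU}) and (\ref{eq:low}) give
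\[
\big[\langle K_J\rangle_\rho-S(\rho)\big]+\frac VT\sum_jw_j\,\Delta(\psi_j)\le o(V)\,.
\]
As before, both terms are $o(V)$. If $\phi(T)$ is the only maximizer in Eq. (\ref{eq:PU}), then $\psi_J\to\phi(T)$ and $y_J\to y(T)$ in probability. Eq. (\ref{eq:mix2}) then gives $S(\rho|\sigma_T)=o(V)$.

Conversely, suppose $S(\rho|\sigma_T)=o(V)$. Apply Eq. (\ref{eq:mix}) to $\sum_p\hat n_p$ twice, once with the exponents $u_j$ and once with all exponents equal to $u_T$. The ideal gas number density decreases strictly with $y$, so comparison gives $y_J\to y(T)$ in probability. As $y(T)$ is interior to $Y$, also $\psi_J\to\phi(T)$. Hence $\Delta(\phi(T))=0$, and $\phi(T)$ is a maximizer. If in addition $P_U=P$, this equation reads $U(\phi(T))=B+y\phi$.

{\it (iii) Necessity.} Let Eq. (\ref{eq:def}) hold at $T<T'$. By (ii), $\phi(T)$ and $\phi(T')$ are maximizers at their respective temperatures. Adding the two inequalities that compare them cancels $U$, as in the standard monotonicity argument \cite{to}. By Eq. (\ref{eq:R}) there remains
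\[
\int_{\phi(T)}^{\phi(T')}[\,y_*(T',\psi)-y_*(T,\psi)\,]\,d\psi\ge0\,.
\]
The integrand is nonnegative, and is positive near $\psi=\phi(T)$. Therefore $\phi(T')\ge\phi(T)$.

{\it (iv) Sufficiency.} For the potential (\ref{eq:U}) we have $R(T,\psi)-U(\psi)\le P(T)$. Equality holds exactly when $\tau=T$ maximizes $R(\tau,\psi)-P(\tau)$. Away from the jumps, the derivative of this continuous function of $\tau$ is
\[
s_{id}(\tau,y_*(\tau,\psi))-s_{id}(\tau,y(\tau))\,,
\]
which has the sign of $\psi-\phi(\tau)$. Let $\phi$ be nondecreasing and $T$ a continuity point. For $\psi=\phi(T)$, the derivative is nonnegative below $T$ and nonpositive above it, so equality holds. For any other $\psi\in\Phi$, the derivative at $T$ is nonzero and points into $X$, so equality fails. Thus $P_U=P$ and $\phi(T)$ is the only maximizer. Step (ii) completes the proof of Result 3.

\subsection*{Bound on the speed of sound}

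The condition in Result 3 can be read directly from the equation of state. At a jump it says that $s$ jumps upward. Between jumps, suppose that $s$ is continuously differentiable, and define
\[
\xi(z)=\frac{d\ln\bar s/dz}{d\ln\bar\phi/dz}>0\,.
\]
From $s=T^3\bar s(z)$ and $\phi=T^2\bar\phi(z)$,
\[
\frac{d\ln s}{d\ln T}-3=\xi(z)\Big(\frac{d\ln\phi}{d\ln T}-2\Big)\,.
\]
The speed of sound obeys $c_s^{-2}=d\ln s/d\ln T$. Hence $d\phi/dT\ge0$ is equivalent to
\begin{equation}
\frac1{c_s^2}\ge3-2\,\xi(z)\,,\qquad\mbox{where}\quad\bar s(z)=\frac{s}{T^3}\,. \label{eq:cs}
\end{equation}

We next show that $\xi<1$. Writing $Ts_{id}=\varepsilon_{id}+P_{id}$ as a momentum integral gives
\[
\frac{\bar s}{\bar\phi}=2z^2+\frac83\,\langle k^2\rangle_z\,.
\]
The average is over $k=p/T$ with weight $F(k^2+z^2)\,d^3k$, where $F(r)=\sum_{l\ge1}e^{-l\sqrt r}/\sqrt r$. Each term of $F$ is logarithmically convex, and so is the sum. The derivative of $\langle k^2\rangle_z$ with respect to $z^2$ is the covariance of $k^2$ and $(\ln F)'(k^2+z^2)$. Both increase with $|k|$, so this covariance is nonnegative. Thus $d\ln\bar s/dz>d\ln\bar\phi/dz$. Both derivatives are negative, and hence $\xi<1$.

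The largest allowed value of $c_s^2$ therefore lies strictly between $1/3$ and $1$. Within the class considered, every equation of state with nondecreasing $s/T^3$ has a Hartree Hamiltonian, and every one that has such a Hamiltonian has $c_s<1$. The mass itself need not be monotonic. For example, Eq. (\ref{eq:m}) with constant or decreasing $b$ has decreasing $m/T$, so it is realized in QPM-II on every compact interval above $T_c$.

\section{Quasiparticle Model - III (QPM-III):}

This model takes $\varepsilon=\varepsilon_{id}$ and finds $P$ by integrating $T\,dP/dT-P=\varepsilon$. Along the curve $y(T)$,
\[
\frac{d}{dT}\frac{P}{T}=\frac{\varepsilon_{id}}{T^2}\,,\qquad \frac{d}{dT}\frac{P_{id}}{T}=\frac{\varepsilon_{id}}{T^2}-\frac{\phi_{id}}{T}\frac{dy}{dT}\,.
\]
Consequently
\begin{equation}
s-s_{id}=\frac{P-P_{id}}{T}\,,\qquad \frac{d}{dT}(s-s_{id})=\frac{\phi_{id}}{T}\,\frac{dy}{dT}\,. \label{eq:III}
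\end{equation}
By Result 1, QPM-III is realizable only if the mass is constant.

The model also fails under its own requirement, Eq. (\ref{eq:weak}). By Eq. (\ref{eq:III}) the entropy bound becomes
\begin{equation}
P\le P_{id}\,. \label{eq:PIII}
\end{equation}
For the mass (\ref{eq:m}), with constant or running $b$, we have $\phi_{id}\ge\kappa T^2$ and $dy/dT\ge\kappa T/\ln t$ at large $T$. Then $s-s_{id}\to+\infty$, whatever the integration constant in $P$. Thus QPM-III violates the entropy bound at all sufficiently high temperatures.

We can also test Eq. (\ref{eq:PIII}) without assuming any mass function. The standard expansions, given in full in Ref. \cite{ga1}, are
\begin{align}
\bar P&=\frac{8\pi^2}{45}-\frac{2z^2}{3}+\frac{4z^3}{3\pi}+\frac{z^4}{2\pi^2}\Big(L-\frac34\Big)-\frac{\zeta(3)z^6}{48\pi^4}+\dots\,,\nonumber\\
\bar\varepsilon&=\frac{8\pi^2}{15}-\frac{2z^2}{3}-\frac{z^4}{2\pi^2}\Big(L+\frac14\Big)+\frac{\zeta(3)z^6}{16\pi^4}+\dots\,,\label{eq:ser}
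\end{align}
with $L=\ln(z/4\pi)+\gamma_E$. For $z\le1$ the omitted terms alternate and decrease, and their sum is smaller than $2\times10^{-5}$ in magnitude. Table 1 lists continuum LGT results of Giusti and Pepe \cite{gp}, together with Eq. (\ref{eq:ser}) evaluated at a test value $z_0$.

\begin{center}
\begin{tabular}{||c|c|c||c|c|c||}
\hline
\multicolumn{3}{||c||}{LGT \cite{gp}}&\multicolumn{3}{c||}{Ideal gas, Eq. (\ref{eq:ser})}\\
\hline
$T/T_c$ & $\varepsilon/T^4$ & $P/T^4$ & $z_0$ & $\bar\varepsilon(z_0)$ & $\bar P(z_0)$\\
\hline
3.614 & 4.697(18) & 1.481(7) & 0.90 & 4.784 & 1.430\\
\hline
5.111 & 4.801(19) & 1.549(6) & 0.75 & 4.921 & 1.511\\
\hline
10.22 & 4.921(20) & 1.619(6) & 0.60 & 5.038 & 1.585\\
\hline
20.44 & 4.980(20) & 1.650(7) & 0.55 & 5.073 & 1.608\\
\hline
\end{tabular}\\[.5cm]
{\bf Table 1}
\end{center}

\section{Discussions and conclusions:}

Each row of Table 1 leaves QPM-III two possibilities. If $m/T\le z_0$, its energy density is at least $T^4\bar\varepsilon(z_0)$, which is too high by more than four quoted errors. If $m/T>z_0$, the entropy bound forces $P<T^4\bar P(z_0)$, which is too low by more than five quoted errors. At $5.111\,T_c$ both discrepancies exceed six errors. No thermal mass therefore allows QPM-III to fit these data and obey the bound.

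The same argument excludes QPM-I near $T_c$. At $1.2\,T_c$, Ref. \cite{gp} gives $P/T^4=0.465(10)$ and $s/T^3=4.28(3)$, and the latter was updated to $4.146(36)$ in Ref. \cite{gh}. Eq. (\ref{eq:id}) gives $\bar P(2.5)\simeq0.62$ and $\bar s(2.5)\simeq3.45$. Fitting the pressure requires $z>2.5$, and the bound then requires $s/T^3<3.46$, far below either value.

QPM-II passes. In Ref. \cite{gh} the central values of $s/T^3$ rise monotonically from $0.030$ at $0.8\,T_c$ to $5.865$ at $2.5\,T_c$, with a jump from $0.2928(38)$ to $1.471(16)$ at $T_c$. Those of Ref. \cite{gp} continue to rise from $5.903$ at $2.556\,T_c$ to $6.788$ at $231.3\,T_c$. All are below $32\pi^2/45\simeq7.018$. Any monotone interpolation, continuous away from $T_c$, meets the conditions of Result 3. The single Hamiltonian given by Eqs. (\ref{eq:H2}) and (\ref{eq:U}) reproduces that equation of state exactly over the whole range, including the latent heat.

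The fit of Ref. \cite{ba2} does not conflict with this. Since $\bar P$, $\bar s$ and $\bar\varepsilon$ are invertible, each of the three models can match the data with its own mass function. To leading order at small $m/T$, the same pressure requires squared masses in the ratio $1:2:3$ \cite{ga1}. The fitted values of $(b/T_c)^2$ in Ref. \cite{ba2}, namely $0.28$, $0.56$ and $0.77$, are close to this ratio. Fixing $b$ tests whether a particular mass function suits a model. It does not test SM consistency.

The results have limits. Our Hamiltonians are of mean field type and are not derived from Yang-Mills theory. The potential $U$ is obtained from the equation of state and does not predict it. Below $T_c$ the gluon description is only formal. The exclusions assume that the quasiparticles are all the degrees of freedom, so QPM-I and QPM-III remain usable as parametrizations. Result 2 does not cover pressures that are convex but not strictly convex.

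In conclusion, a quasiparticle model with strictly convex pressure describes the equilibrium states of one Hamiltonian if and only if its entropy and charge densities have the ideal gas form. This holds for quarks and gluons, for momentum dependent masses and at finite chemical potential. It selects the Gorenstein-Yang solution from the family of Refs. \cite{ga1,ga2}, and it excludes a nonzero correction to the baryon density such as that of Ref. \cite{ka}. For gluon plasma the Hamiltonian can be taken of Hartree form exactly when Eq. (\ref{eq:cs}) holds and the entropy jumps are upward. Of the three models, only QPM-II describes the LGT data consistently with SM, and it does so for all cumulants of the energy.

\end{document}
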